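\documentclass[a4paper]{amsart}
\usepackage{amssymb,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\divo}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ro}{\varrho}
\newcommand{\m}{\mathfrak m}

\title{Heat kernels and nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The gradient of solutions to parabolic equations of $p$-Laplacean type with measure data obeys a pointwise bound by an intrinsic Gaussian kernel. When $p>2$ one more term is needed, and it encodes the finite speed of propagation. The estimate sharpens the Riesz potential bound of Kuusi and Mingione, and it holds for equations built on arbitrary H\"ormander vector fields.
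\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Results}
We study the gradient of solutions to measure data problems modelled on
\begin{equation}\label{model}
u_t-\divo(|Du|^{p-2}Du)=\mu .
\end{equation}
For $p=2$ the representation formula gives
\begin{equation}\label{heat}
|Du(x_0,t_0)|\le c\int_{\{t<t_0\}}\frac{1}{(t_0-t)^{(n+1)/2}}\exp\Big(-\frac{|x-x_0|^2}{c(t_0-t)}\Big)\,d|\mu|(x,t).
\end{equation}
Replacing this kernel by $\max\{|x-x_0|,\sqrt{t_0-t}\}^{-n-1}$ produces the caloric Riesz potential. Kuusi and Mingione \cite{KM} proved that this weaker bound survives for every $p\ge2$. They presented their result as a nonlinear counterpart of the heat kernel estimates known on Lie groups and manifolds, and conjectured that no other nonlinear potential could improve it. A Riesz kernel, however, ignores the time that a signal needs to travel. We show that \emph{the Gaussian estimate \eqref{heat} itself has a nonlinear version}, valid in the same geometric generality as the linear theory of \cite{JS}.

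Let $X=(X_1,\dots,X_m)$ be smooth vector fields on an open set $\Omega\subset\R^n$, $n\ge2$, whose commutators of length at most $\iota$ span $\R^n$ at every point. We write $d$ for the control distance and $B(x,r)$ for its balls. We set $X^*F=\sum X_i^*F_i$, with adjoints taken with respect to Lebesgue measure, and consider the scalar equation
\begin{equation}\label{eq}
u_t+X^*a(x,t,Xu)=\mu\qquad\text{in }\Omega_T=\Omega\times(-T,0).
\end{equation}
The choice $X_i=\partial_{x_i}$ gives the equations of \cite{KM}. The field $a$ is only measurable in $t$. For some $0<\nu\le L$ and $s\ge0$ it satisfies
\begin{equation}\label{asp}
\left\{\begin{aligned}
|a(x,t,\xi)-a(x,t,\zeta)|&\le L(s+|\xi|+|\zeta|)^{p-2}|\xi-\zeta|\\
\langle a(x,t,\xi)-a(x,t,\zeta),\xi-\zeta\rangle&\ge\nu(s+|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2\\
|a(x,t,\xi)-a(y,t,\xi)|&\le L\,\omega(d(x,y))(s+|\xi|)^{p-1}
\end{aligned}\right.
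\end{equation}
and $|a(x,t,0)|\le Ls^{p-1}$. Here $\omega$ is a concave modulus of continuity with $\int_0^1\omega(\ro)\,d\ro/\ro<\infty$.

If $X$ is the horizontal frame of a Carnot group $\G$, then $N$ denotes the homogeneous dimension of $\G$, so $N=n$ in the Euclidean case. Otherwise $\G$ is the free nilpotent group with $m$ generators and step $\iota$, and $N$ is again its homogeneous dimension. We assume
\begin{equation}\label{range}
p>\frac{2N}{N+1},\qquad\text{and set}\quad\bar p:=\max\{1,p-1\}.
\end{equation}
In particular every $p\ge2$ is allowed. We fix $\Omega'\Subset\Omega$ and call $X,\Omega',\Omega,p,\nu,L,\omega$ the \emph{data}.

\begin{remark}[On the notion of solution]\label{sola}
An \emph{energy solution} is a distributional solution that is continuous in time with values in $L^2_{\rm loc}$ and has $u,Xu\in L^p_{\rm loc}$. Following \cite{KM}, we call $u$ a \emph{SOLA} if there are energy solutions $u_h$ with data $\mu_h\in L^\infty$ such that $u_h\to u$ and $Xu_h\to Xu$ in $L^{\bar p}_{\rm loc}$, $\mu_h\rightharpoonup\mu$, and $\limsup_h|\mu_h|(Q)\le|\mu|(\overline Q)$ for every cylinder $Q\Subset\Omega_T$.
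\end{remark}

\subsection{Intrinsic heat kernel estimates}
For $z_0=(x_0,t_0)$ and $\lambda>0$ we use DiBenedetto's intrinsic cylinders \cite{DB} and the corresponding intrinsic time:
\[
Q_r^\lambda(z_0):=B(x_0,r)\times(t_0-\lambda^{2-p}r^2,t_0),\qquad Q_r:=Q_r^1,\qquad\tau:=\lambda^{p-2}(t_0-t).
\]
The \emph{intrinsic heat potential} is
\begin{equation}\label{H}
{\bf H}^\mu_{\lambda,c}(z_0;r):=\int_{Q_r^\lambda(z_0)}\frac{1}{\sqrt\tau\,|B(x_0,\sqrt\tau)|}\exp\Big(-\frac{d(x,x_0)^2}{c\tau}\Big)\,d|\mu|(x,t).
\end{equation}
When $p>2$ a large mass spreads faster than a small one. To account for this we introduce the densities
\begin{equation}\label{dens}
\m_\lambda(\ro,R):=\frac{|\mu|\big(B(x_0,R)\times\{t:\ro^2/4\le\tau<\ro^2\}\big)}{R\,|B(x_0,R)|}
\end{equation}
and the maximal function
\begin{equation}\label{M}
{\bf M}^\mu_\lambda(z_0;r):=\sup_{0<\ro\le R\le r}\Big(\frac\ro R\Big)^{2/(p-2)}\m_\lambda(\ro,R).
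\end{equation}
For $p\le2$ we set ${\bf M}^\mu_\lambda:=0$. We call $z_0$ a Lebesgue point of $Xu$ if $\fint_{Q_\ro(z_0)}|Xu-Xu(z_0)|\to0$ as $\ro\to0$.

\begin{theorem}[Intrinsic heat kernel bound]\label{main}
Let $u$ be a SOLA to \eqref{eq} under the assumptions above. There are $c>1$ and $R_0>0$, depending only on the data, such that
\begin{multline}\label{impl}
c\,{\bf H}^\mu_{\lambda,c}(z_0;r)+c\,{\bf M}^\mu_\lambda(z_0;r)+c\Big(\fint_{Q_r^\lambda(z_0)}(|Xu|+s)^{\bar p}\,dx\,dt\Big)^{1/\bar p}\le\lambda\\
\Longrightarrow\quad|Xu(z_0)|\le\lambda
\end{multline}
whenever $z_0\in\Omega'\times(-T,0)$ is a Lebesgue point of $Xu$, $r\le R_0$ and $Q^\lambda_r(z_0)\subset\Omega_T$. On a Carnot group, if $a$ does not depend on $x$, one can take $R_0=\infty$.
\end{theorem}

To the best of our knowledge this is new even in $\R^n$, and even for nonlinear equations with $p=2$. The estimate contains both Gaussian decay and finite speed of propagation.

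\begin{cor}[Global bounds]\label{global}
Let $u$ be a SOLA to $u_t+X^*a(t,Xu)=\mu$ in $\G\times\R$, where $\G$ is a Carnot group and $s=0$. Let $z_0$ be a Lebesgue point of $Xu$, and assume $Xu\in L^{\bar p}(\G\times(-\infty,t_0))$.
\begin{itemize}
\item[(i)] If $p=2$, then
\[
|Xu(z_0)|\le c\int_{\{t<t_0\}}\frac1{(t_0-t)^{(N+1)/2}}\exp\Big(-\frac{d(x,x_0)^2}{c(t_0-t)}\Big)\,d|\mu|(x,t).
\]
\item[(ii)] If $p>2$, $t_0>0$ and $\mu$ is the Dirac mass at the origin, then
\[
|Xu(z_0)|\le c\,t_0^{-(N+1)/k}\,{\bf 1}_{\{d(x_0,0)\le c\,t_0^{1/k}\}},\qquad k:=N(p-2)+p .
\]
\end{itemize}
\end{cor}

In $\R^n$, (ii) gives the correct size and support for the gradient of the Barenblatt solution.

\subsection{Riesz potential estimates for H\"ormander vector fields}
The intrinsic Riesz potential of \cite{KM} reads here
\[
{\bf I}^\mu_{1,\lambda}(z_0;r):=\int_0^r\frac{|\mu|(Q^\lambda_\ro(z_0))}{\ro\,|B(x_0,\ro)|}\,\frac{d\ro}\ro,\qquad{\bf I}_1^\mu:={\bf I}^\mu_{1,1}.
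\]
By the doubling property, the kernel in \eqref{H} is at most $c'/(\ro|B(x_0,\ro)|)$ with $\ro=\max\{d(x,x_0),\sqrt\tau\}$. Moreover, the set in \eqref{dens} lies in $Q_R^\lambda(z_0)$. Hence
\begin{equation}\label{HI}
{\bf H}^\mu_{\lambda,c}(z_0;r/2)+{\bf M}^\mu_\lambda(z_0;r/2)\le c'\,{\bf I}^\mu_{1,\lambda}(z_0;r).
\end{equation}
So \eqref{impl} also holds with ${\bf I}^\mu_{1,\lambda}$ in place of ${\bf H}+{\bf M}$, and we obtain the following explicit statements.

\begin{theorem}[Riesz potential bounds]\label{riesz}
In the setting of Theorem \ref{main}, if $p\ge2$ and $Q_r(z_0)\subset\Omega_T$, then
\[
|Xu(z_0)|\le c\,{\bf I}_1^\mu(z_0;r)+c\fint_{Q_r(z_0)}(|Xu|+s+1)^{p-1}\,dx\,dt .
\]
For time independent SOLA to $X^*a(x,Xu)=\mu$, and every $p$ as in \eqref{range},
\[
|Xu(x_0)|^{p-1}\le c\int_0^r\frac{|\mu|(B(x_0,\ro))}{|B(x_0,\ro)|}\,d\ro+c\Big(\fint_{B(x_0,r)}(|Xu|+s)^{\bar p}\,dx\Big)^{(p-1)/\bar p}.
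\]
\end{theorem}

\begin{theorem}[Gradient continuity]\label{cont}
Let $p\ge2$ and let $u$ be a SOLA to \eqref{eq}. If ${\bf I}_1^\mu(\cdot\,;r)\to0$ locally uniformly as $r\to0$, then $Xu$ is continuous. This applies in particular when $\mu$ belongs to the Lorentz space $L(N+2,1)$.
\end{theorem}

\subsection{Comparison with earlier estimates}
Gradient potential estimates for quasilinear equations begin with Mingione \cite{Mi} and Duzaar and Mingione \cite{DM}. For $p\ge2$, linear potentials were reached in \cite{KMl} in the elliptic case and in \cite{KM} in the parabolic one. Singular parabolic equations are treated in \cite{KMp} and by Dong and Zhu \cite{DZ}. All these results are Euclidean, and the parabolic ones see $\mu$ only through its mass on concentric cylinders. For a Dirac mass and $p>2$ they give $|Du(x,t)|\lesssim|x|^{-n-1}$ far from the source, where Theorem \ref{main} gives $Du=0$.

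Thus the conjecture in \cite[Section 1.3]{KM} fails if arbitrary potentials are admitted. Part (ii) below confirms it for potentials built on the densities of concentric intrinsic cylinders. Part (i) shows that the new term is needed and has the right exponent.

\begin{prop}[Optimality]\label{opt}
For equation \eqref{model}, Theorem \ref{main} becomes false after either of the following changes.
\begin{itemize}
\item[(i)] For $p>2$, the weight in \eqref{M} is multiplied by a bounded function of $\ro/R$ that tends to zero as $\ro/R\to0$.
\item[(ii)] ${\bf H}^\mu_{\lambda,c}$ is replaced by $\lambda\int_0^r\Phi\big(\lambda^{-1}\ro^{-n-1}|\mu|(Q^\lambda_\ro)\big)\,d\ro/\ro$, where $\Phi\ge0$, $\Phi(0)=0$ and $\Phi(\sigma)=o(\sigma)$ as $\sigma\to0$.
\end{itemize}
\end{prop}

In the subelliptic setting, gradient regularity for elliptic equations is due to Capogna \cite{Ca} for quadratic growth in Carnot groups. For $p$-growth see \cite{MZZ,Zh,MZ,MuS} in the Heisenberg group and \cite{CM} in step two. Capogna, Citti and Zhong \cite{CCZ} obtained Lipschitz bounds for the parabolic equation in the Heisenberg group when $2\le p\le4$. These works do not supply the estimates for homogeneous equations that we need, so we prove them in Section \ref{apriori}. Our constants come from compactness and are not explicit. For $p<2$ outside Carnot groups we do not claim that \eqref{range} is optimal.

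\subsection{Techniques}
We never compare gradients. We measure the distance of $u$ from affine functions, as in the nonlocal theory of \cite{KNS}, and we do so in $L^1$ on single time slices. The $L^1$-contraction property, which also appears in \cite[Lemma 2.2]{KM}, is then a comparison estimate that is linear in $\mu$ for every $p$.

At time $t_0-r^2$ this distance is weighted by $\exp(-\kappa d^2/r^2)$. The main point is to carry it to a later slice at a linear cost, although the diffusivity is unbounded and the mass far away may be large. This is done in Section \ref{offdiag}. We use exponential weights in the manner of Aronson and Davies \cite{Ar,Da}. For $p>2$ we first need a De Giorgi iteration in the growth class of DiBenedetto and Herrero \cite{DH}.

The estimates for homogeneous equations rest on compactness and improvement of flatness, as in \cite{AL,Sa}, on a point selection in the spirit of \cite{PQS}, and on a Liouville theorem. For the latter we compare a solution with its translates, as Moser and Struwe \cite{MS} do in periodic media. As in \cite{Ca}, we start from the centre of the group.

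\section{Preparations}
\subsection{General notation}
Constants $c$ depend on the data and on the parameters indicated. Suprema and oscillations are essential. By continuity in $L^2$, a bound on a cylinder holds on each of its time slices, including the top one. Test functions depending on the solution are justified by Steklov averages. All radii are below a threshold depending on the data. Replacing $\omega(r)$ by $\omega(r)+r$, we assume $r\le\omega(r)\le1$ for these radii. We fix
\[
P:=\max\{p,2\},\qquad\frac{2N}{N+1}<q<\min\{p,2\},\qquad\beta:=N+1+\frac2{p-2}.
\]
\emph{Conditions, terms and entries of minima involving $\beta$ or $2/(p-2)$ are to be omitted when $p\le2$.}

\emph{Normalizing by $\lambda$} means passing to $\lambda^{-1}u(x,t_0+\lambda^{2-p}t)$. This preserves \eqref{asp}, divides $s$ and the masses of $\mu$ by $\lambda$, and turns $Q^\lambda_r$ into $Q_r$. Throughout this section $s\le1$.

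\subsection{Geometry}\label{geo}
If $X$ is not the frame of a Carnot group, we lift it locally \cite{RS,HM} to vector fields
\[
\tilde X_i=X_i+\sum_jc_{ij}(x,y_1,\dots,y_{j-1})\,\partial_{y_j}
\]
that satisfy H\"ormander's condition and are free up to step $\iota$. The added part is divergence free. Hence $u$, seen as independent of $y$, solves the lifted equation with datum $\mu\otimes dy$. The lifted ball $\tilde B_R$ centred at $(x_0,0)$ projects onto $B_R$, and its fibres have measure at most $c|\tilde B_R|/|B_R|$; see \cite{NSW,Je}. Lifting therefore preserves Lebesgue points, and it increases averages and the densities \eqref{dens} by at most a constant factor.

We drop the tildes. The following facts now hold locally uniformly in $x$.
\begin{itemize}
\item We have $|B(x,r)|\approx r^N$ and $|Xd(x,\cdot)|\le1$. The $L^1$-Poincar\'e inequality holds on balls, and $\|f\|_{L^{qN/(N-q)}}\le c\|Xf\|_{L^q}$ for $f$ supported in a ball \cite{NSW,Je,GN1,GN2}.
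\item Let $Y$ be the left invariant horizontal frame of $\G$. There are charts $\Theta_x$ with values in $\G$ and $\Theta_x(x)=0$, with the following property \cite{RS}. After composing $\Theta_x$ with the dilation of ratio $1/r$, the fields $rX_i$ become $Y_i+O(r)$ and the normalized density of the measure becomes $1+O(r)$, in every $C^k_{\rm loc}$. Consequently the rescaled distances converge locally uniformly to that of $\G$; see \cite[Chapters 3 and 10]{ABB}.
\end{itemize}

Let $\pi:\G\to\R^m$ be the projection on the first layer. A function is \emph{affine at $x_0$} if $\ell=\ell(x_0)+\langle\xi,\pi\circ\Theta_{x_0}\rangle$, and we write $\nabla\ell:=\xi$. Affine functions are taken at the centre of the cylinder under consideration. They satisfy
\[
\osc_{B_R}\ell\approx R|\nabla\ell|,\qquad|X\ell-\nabla\ell|\le cR|\nabla\ell|\quad\text{in }B_R.
\]
With vertex $(x_0,0)$, let $\langle Xu\rangle_\ro$ be the average of $Xu$ over $B_\ro\times(-\ro^2,-\ro^2/4)$ with weight $1-d(x_0,\cdot)/\ro$. Integration by parts gives
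\begin{equation}\label{avg}
|\langle Xu\rangle_\ro-\nabla\ell|\le c\ro|\nabla\ell|+\frac c{\ro^{N+1}}\sup_{-\ro^2<t<-\ro^2/4}\int_{B_\ro}|u-\ell|\,dx .
\end{equation}

\subsection{Comparison maps}
For the rest of this section $u$ is an energy solution with bounded $\mu$, and $w$ is an energy solution of
\begin{equation}\label{hom}
w_t+X^*a(x,t,Xw)=0 .
\end{equation}
Let $I=(t_1,t_2)$. The \emph{comparison map} on $B\times I$ with initial datum $w_0\in L^2(B)$ is the solution of \eqref{hom} that has the lateral values of $u$ and satisfies $w(t_1)=w_0$. It exists by the theory of monotone operators. Unless stated otherwise, $w_0=u(t_1)$. Testing with Lipschitz approximations of ${\rm sign}(u-w)$ yields
\begin{equation}\label{contr}
\sup_I\int_B|u-w|\,dx\le\int_B|u(t_1)-w_0|\,dx+|\mu|(B\times I).
\end{equation}

\begin{lemma}\label{poinc}
{\rm(i)} If $\fint_{Q_{2R}}|Xu|^{\bar p}\le1$, with vertex $(x_0,0)$, there is a number $u_*$ such that
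\[
\int_{B_R}|u(t)-u_*|\,dx\le cR^{N+1}+|\mu|(B_{2R}\times(-4R^2,t))\qquad\text{for }-R^2\le t\le0 .
\]
{\rm(ii)} If $w$ solves \eqref{hom} in $Q_R$ and $\osc_{B_R}w(t)\le MR$ for all $t$, then $\osc_{Q_R}w\le c(M)R$.
\end{lemma}

\begin{proof}
(i) Choose $t_*\in(-4R^2,-R^2)$ with $\fint_{B_{2R}}|Xu(t_*)|\le2$, and let $u_*$ be the mean of $u(t_*)$ on $B_{2R}$. Then $\fint_{B_{2R}}|u(t_*)-u_*|\le cR$. On $(t_*,t)$, test with a spatial cut-off times the truncation of $(u-u_*)/R$ at height one. The claim follows from $\langle a,Xu\rangle\ge-c$ and $|a|\le c(1+|Xu|)^{\bar p}$.

(ii) Rescale to $R=1$. Let $\eta$ be a spatial cut-off and $\bar w(t)$ the mean of $w(t)$ with weight $\eta^p$. Testing with $(w-\bar w)\eta^p$ gives $\iint|Xw|^p\eta^p\le c$. Testing with $\eta^p$ then gives $\int|\bar w'|\,dt\le c$.
\end{proof}

\subsection{Sup bounds and compactness}
For $0<E\le1$ let $\phi(\sigma)=\phi_E(\sigma):=(1+E\sigma)^{p-2}\sigma^2$. Then $\phi(\sigma)/\sigma^q$ is nondecreasing, $\phi(\sigma)/\sigma^P$ is nonincreasing, and $\phi(1)\approx1$. In particular
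\begin{equation}\label{young}
\frac{\phi(\sigma)}\sigma\,\sigma'\le\eps\phi(\sigma)+c(\eps)\phi(\sigma').
\end{equation}
Let $\ell$ be affine at $x_0$ with $|\nabla\ell|\le A$. Then $(w-\ell)_t+X^*(b_0+b_1)=f$, where
\[
b_0=a(x,t,Xw)-a(x,t,X\ell),\qquad b_1=a(x,t,X\ell)-a(x_0,t,\nabla\ell),
\]
and $f=-X^*[a(x_0,t,\nabla\ell)]$ is bounded by $c(A)$. If also $|\nabla\ell|\ge1/A$, then in $B(x_0,R)$ we have, with $\zeta=X(w-\ell)$ and $c=c(A)$,
\begin{equation}\label{b01}
\langle b_0,\zeta\rangle\ge\phi_1(|\zeta|)/c,\qquad|b_0|\le c\,\phi_1(|\zeta|)/|\zeta|,\qquad|b_1|\le c\,\omega(R).
\end{equation}
Now take a cylinder of radius $\ro\le R$ whose base lies in $B(x_0,R)$, and a number $E$ with $\omega(R)\le E\le1$. Assume that \emph{either $|\nabla\ell|\ge1/A$ or $E=1$}. After rescaling the cylinder to $Q_1$, the function $v=(w-\ell)/(E\ro)$ satisfies
\begin{equation}\label{struct}
\begin{gathered}
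v_t+X^*F=f,\qquad|f|\le c,\\
\langle F,Xv\rangle\ge\phi(|Xv|)/c-c,\qquad|F|\le c+c\,\phi(|Xv|)/|Xv|,
\end{gathered}
\end{equation}
with $c=c(A)$. In the first case this is \eqref{b01}. In the second it is just the $p$-growth of $a$.

\begin{lemma}\label{sup}
Let $v$ satisfy \eqref{struct} in $Q_1$. The following hold with constants independent of $E$.
\begin{itemize}
\item[(i)] If $\sup_t\fint_{B_1}|v|\,dx\le M$, then $\sup_{Q_{1/2}}|v|\le c(A,M)$.
\item[(ii)] There is $\vartheta>0$ such that, if $|v|\le M$ and $k\ge0$, then
\[
\sup_{Q_{1/2}}|v|\le k+c(A,M)\,|\{|v|>k\}|^\vartheta .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry it suffices to bound $v$ from above. Let $\eta$ be a cut-off between $Q_\ro$ and $Q_{\ro'}$, where $1/2\le\ro<\ro'<1$.

We first show that the hypothesis of (i) gives a bound in every $L^j(Q_{3/4})$. Put $V=\max\{v,1\}$ and $\psi=\min\{V,K\}^j$. Test with $(\psi V-1)\eta^P$ and use \eqref{young}:
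\[
\iint\psi\,\phi(|XV|)\eta^P\le\frac c{(\ro'-\ro)^P}\iint_{Q_{\ro'}}\psi\,(\phi(V)+V^2)<\infty .
\]
The function $G=(\psi\phi(V))^{1/q}$ satisfies $|XG|^q\le c\psi(\phi(V)+\phi(|XV|))$. On each slice, H\"older's and Sobolev's inequalities give
\[
\int G^q\eta^PV^{q/N}\le c\Big(\int_{B_1}V\Big)^{q/N}\int|X(G\eta^{P/q})|^q .
\]
Since $V^2\le c\,\phi(V)V^{2-q}$, we obtain
\[
J(\ro):=\iint_{Q_\ro}\psi\,\phi(V)V^{q/N}\le\frac c{(\ro'-\ro)^P}\iint_{Q_{\ro'}}\psi\,\phi(V)V^{2-q},
\]
and $J(\ro)$ is finite. As $q/N>2-q$, splitting according to the size of $V$ bounds the right hand side by $J(\ro')/2+c(\ro'-\ro)^{-c}$, uniformly in $K$. We apply the iteration lemma \cite[Lemma 6.1]{Gi} and let $K\to\infty$.

In both cases we now have a bound in $L^j(Q_{3/4})$. Let $S(k,\ro)=|\{v>k\}\cap Q_\ro|$ and $U=(v-k)_+\eta^P$, with $\ro'\le3/4$. Testing with $U$ gives
\[
\sup_t\int U^2+\iint|XU|^q\le\frac c{(\ro'-\ro)^P}\iint_{\{v>k\}\cap Q_{\ro'}}(1+v)^P\le\frac{c\,S(k,\ro')^{1-P/j}}{(\ro'-\ro)^P}.
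\]
For $k'>k$, the parabolic Sobolev inequality yields
\[
(k'-k)^{q(N+2)/N}S(k',\ro)\le c(\ro'-\ro)^{-c}S(k,\ro')^{(1-P/j)(1+q/N)} .
\]
The last exponent exceeds one for large $j$. De Giorgi's iteration then gives $\sup_{Q_{1/2}}v\le k+cS(k,3/4)^\vartheta$, which proves both assertions.
\end{proof}

Next consider solutions $w_k$ of equations \eqref{hom}, whose fields $a_k$ satisfy our assumptions with fixed data. Take radii $r_k\to0$ and functions $\ell_k$ affine at points $x_k$ of a compact set. We read $v_k=(w_k-\ell_k)/(E_kr_k)$ in the charts of Section \ref{geo} at scale $r_k$, with time divided by $r_k^2$.

\begin{lemma}\label{compact}
Suppose that the $v_k$ are eventually defined and uniformly bounded on each compact subset of an open cylinder in $\G\times\R$. Assume one of the following:
\begin{itemize}
\item[(I)] $E_k=1$ and $\nabla\ell_k=0$;
\item[(II)] $1/A\le|\nabla\ell_k|\le A$ and $E_k+\omega(r_k)/E_k\to0$.
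\end{itemize}
Then a subsequence converges in $L^1_{\rm loc}$ to an energy solution of
\begin{equation}\label{limit}
v_t+Y^*b(t,Yv)=0,\qquad b(t,0)=0 .
\end{equation}
In case {\rm(I)}, $b$ satisfies \eqref{asp} with some $s\le1$. In case {\rm(II)}, it satisfies \eqref{asp} with $p=2$ and constants depending on $A$, and the energy exponent is $2$.
\end{lemma}

\begin{proof}
Let $X^k\to Y$ be the rescaled fields. The flux in \eqref{struct} is $F_k=b_k(y,t,X^kv_k)$, where
\[
b_k(\cdot,t,\zeta)=E_k^{-1}\big[a_k(\cdot,t,X\ell_k+E_k\zeta)-a_k(x_k,t,\nabla\ell_k)\big]
\]
is monotone in $\zeta$. Both $f_k$ and $b_k(y,t,\zeta)-b_k(0,t,\zeta)$ tend to zero locally uniformly. The maps $b_k(0,t,\cdot)$ are locally equibounded and equicontinuous. So, along a subsequence, $b_k(0,\cdot,\zeta)\to b(\cdot,\zeta)$ weakly* for every $\zeta$, and $b$ has the stated properties.

Testing with $v_k\eta^P$ bounds $\phi_{E_k}(|X^kv_k|)$ in $L^1_{\rm loc}$. Hence $X^kv_k$ is bounded in $L^q_{\rm loc}$ and $F_k$ in $L^{P'}_{\rm loc}$. Cover a compact set by balls of radius $\ro$ with bounded overlap. By Poincar\'e's inequality, replacing $v_k(t)$ on each ball by a smoothly weighted mean causes an error $O(\ro)$ in $L^1$ for large $k$. By the equation these means are equicontinuous in time. We may therefore assume $v_k\to v$ in every $L^j_{\rm loc}$, $X^kv_k\rightharpoonup Yv$ and $F_k\rightharpoonup F$, with $v_t+Y^*F=0$.

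In case (I), $Yv\in L^p_{\rm loc}$ and $F\in L^{p'}_{\rm loc}$. In case (II) both lie in $L^2_{\rm loc}$. Indeed, $X^kv_k$ and $F_k$ are locally bounded in $L^2$ outside the sets $\{E_k|X^kv_k|>1\}$, whose measure tends to zero.

We can thus test the limit equation with $v\varphi$, where $\varphi\in C_c^\infty$. Comparing with the same identity for $v_k$ shows that $\langle F_k,X^kv_k\rangle\to\langle F,Yv\rangle$ in distributions. Integrating by parts in space, we also get $\langle b_k(0,t,\zeta),X^kv_k\rangle\to\langle b(t,\zeta),Yv\rangle$. Monotonicity now gives $\langle F-b(t,\zeta),Yv-\zeta\rangle\ge0$ almost everywhere, for all $\zeta$. Hence $F=b(t,Yv)$.
\end{proof}

\subsection{A priori estimates for comparison maps}\label{apriori}
We use two known facts about equations
\begin{equation}\label{unif}
h_t+Y^*\mathcal A=0,\qquad\langle\mathcal A,Yh\rangle\ge|Yh|^2/c,\qquad|\mathcal A|\le c|Yh| .
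\end{equation}
First, nonnegative solutions satisfy Harnack's inequality \cite[Theorem 1.2]{CCR}. Hence a H\"older norm of any solution $h$ on a smaller cylinder with the same vertex is bounded by $c\sup|h|$. Second, nonnegative supersolutions in $\R^m\times(-\infty,0)$ satisfy the weak Harnack inequality \cite{Tr}:
\begin{equation}\label{weakH}
\fint_{B_R\times(-R^2,-2\eps R^2)}h\le c(\eps)\inf_{B_R\times(-\eps R^2,0)}h,\qquad0<\eps<1/2 .
\end{equation}

\begin{lemma}[Improvement of flatness]\label{flat}
For $A\ge1$ there are $\alpha,c>0$ with the following property. For every $\theta\in(0,1)$ there is $\eps_1=\eps_1(A,\theta)\in(0,1)$ such that, if $w$ solves \eqref{hom} in $Q_r$ and
\[
1/A\le|\nabla\ell|\le A,\qquad\sup_{Q_r}|w-\ell|\le Er,\qquad\omega(r)/\eps_1\le E\le\eps_1,
\]
then some affine $\ell'$ satisfies
\[
\sup_{Q_\ro}|w-\ell'|\le cE\ro\,(\ro/r)^\alpha\qquad\text{for }\theta r\le\ro\le r .
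\]
In particular $|\nabla\ell'-\nabla\ell|\le cE$, and $|\ell'-\ell|\le cER$ in $B_R$ for $R\ge r$.
\end{lemma}

\begin{proof}
First let $v$ solve \eqref{limit} in $Q_1$, with $|v|\le1$ and $b$ as in case (II). Left translates of $v$ are solutions. So for $Z$ in a fixed basis of the Lie algebra, $h_\sigma=v(\exp(\sigma Z)\,\cdot,t)-v$ solves \eqref{unif}. Let $\alpha_0$ be a Euclidean H\"older exponent for \eqref{unif}, with $1/\alpha_0$ not an integer.

If $|h_\sigma|\le c|\sigma|^\gamma$, then $h_\sigma/|\sigma|^\gamma$ is bounded in $C^{\alpha_0}$ on a smaller cylinder. Second differences along the flow are then $O(|\sigma|^{\gamma+\alpha_0})$, so $|h_\sigma|\le c|\sigma|^{\min\{1,\gamma+\alpha_0\}}$; see \cite[Lemma 5.6]{CC}. Starting from $\gamma=0$ we reach $\gamma=1$ in finitely many steps. Right invariant fields span the tangent space, so the full spatial gradient of $v$ is bounded and H\"older continuous in $(y,t)$ near the vertex.

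With $\xi=Yv(0,0)$, it follows that in small cylinders $Q_\ro$
\[
|Yv-\xi|\le c\ro^\alpha,\qquad|v(y,t)-v(0,t)-\langle\xi,\pi y\rangle|\le c\ro^{1+\alpha}.
\]
Since $Y^*[b(t,\xi)]=0$, the equation shows that weighted means of $v$ on $B_\ro$ vary in time by at most $c\ro^{1+\alpha}$. Hence some affine $\ell_*$ satisfies $|v-\ell_*|\le c\ro^{1+\alpha}$ in $Q_\ro$ for all $\ro\le1$, with $c=c(A)$.

Suppose the lemma fails for some $\theta$ and a sequence $\eps_1\to0$. Lemma \ref{compact} produces $v$ as above. The function $v_k-\ell_*$ corresponds to the affine function $\ell_k'=\ell_k+E_kr_k\ell_*$, so it satisfies \eqref{struct}. For each dyadic $\ro\in[\theta/4,1/4]$, apply Lemma \ref{sup}(ii) to it in $Q_{2\ro}$, at the level $2c(2\ro)^{1+\alpha}$. We get $\sup_{Q_\ro}|v_k-\ell_*|\le c(A)\ro^{1+\alpha}$ for large $k$. For $\ro\ge1/4$ this bound is trivial, and we have a contradiction.
\end{proof}

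\begin{lemma}\label{iter}
For $A\ge2$ there are $\eps_2,c>0$ with the following property. Suppose that $w$ solves \eqref{hom} in $Q_r$ and
\[
2/A\le|\nabla\ell|\le A/2,\qquad\sup_{Q_r}|w-\ell|\le Er,\qquad\frac1{\eps_2}\int_0^{2r}\omega(\ro)\frac{d\ro}\ro\le E\le\eps_2 .
\]
Then for each $\ro\le r$ some affine $\ell_\ro$ satisfies $\ro^{-1}\sup_{Q_\ro}|w-\ell_\ro|+|\nabla\ell_\ro-\nabla\ell|\le cE$.
\end{lemma}

\begin{proof}
Fix $\theta\le1/2$ with $c\theta^\alpha\le1/2$. Apply Lemma \ref{flat} at the radii $\theta^ir$, with $E_0=E$ and $E_{i+1}=E_i/2+\omega(\theta^{i+1}r)/\eps_1$. For small $\eps_2$ we have $\sum E_i\le4E$, so the slopes stay in $[1/A,A]$.
\end{proof}

For equation \eqref{limit} on $\G$, dilations remove the condition on $\omega$ and the restriction on $r$.

\begin{lemma}[Liouville theorem]\label{liou}
Let $v$ solve \eqref{limit} in $\G\times(-\infty,0)$, with $b$ as in case {\rm(I)}. If the oscillation of $v$ on unit cylinders is uniformly bounded, then $v$ is affine.
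\end{lemma}

\begin{proof}
Write $\|g\|=d(0,g)$. By chaining, $|v(yg,t)-v(y,t)|\le c_0(1+\|g\|)$.

\emph{Step 1.} Suppose that $g\in\G$ satisfies $v(gy,t)=v(yg,t)$ almost everywhere. Put $\tilde v(y,t)=v(gy,t)$ and $h=\tilde v-v$. We claim that for every integer $K\ge1$
\begin{equation}\label{claim}
h\le k:=c_0(1+\|g^K\|)/K .
\end{equation}
The function $\tilde v$ is a solution and $h$ is bounded. Set
\[
W=s+|Yv|+|Y\tilde v|,\qquad\mathcal E=\langle b(t,Y\tilde v)-b(t,Yv),Yh\rangle\approx W^{p-2}|Yh|^2 .
\]
For $\Lambda\ge1\ge\eps>0$ let
\[
\psi=e^{\Lambda h},\qquad\eta=e^{-\eps(\|y\|+|t|)},\qquad[f]:=\iint f\psi\eta\,dy\,dt .
\]
The energy of $v$ on unit cylinders is uniformly bounded, so $[W^p]<\infty$. The constants below may depend on $v,g,K$, but not on $\Lambda,\eps$. Testing the equation for $h$ with $\psi\eta$ gives
\begin{equation}\label{L1}
[\mathcal E]\le c\eps\,[1+W^p].
\end{equation}

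On a unit cylinder, subtract a constant from $v$ so that $|v|\le c$, and let $\chi$ be a cut-off. Test the equation for $v$ with $v\psi\chi$ and the equation for $h$ with $\Lambda v^2\psi\chi/2$, and add. The time terms combine into $\chi\,\partial_t(v^2\psi/2)$. The terms $\langle b(t,Yv),Yv\rangle\psi\chi$ and $\Lambda^2v^2\psi\mathcal E\chi/2$ are nonnegative. All the others are bounded by $c\Lambda\psi(W^{p/2}\mathcal E^{1/2}+W^{p-1})$. Since $W^p\le c(1+|Yv|^p+\mathcal E)$, we find for every $\delta>0$
\[
\iint_{Q_{1/2}}\psi W^p\le\iint_{Q_1}\psi\big(\delta W^p+c(\delta)\Lambda^P(1+\mathcal E)\big).
\]
The weight $\eta$ is comparable to a constant on unit cylinders. Summing over a covering and absorbing, we get $[W^p]\le c\Lambda^P[1+\mathcal E]$.

Choose $\eps=\Lambda^{-P(P+2)}$ with $\Lambda$ large. Together with \eqref{L1}, the last inequality gives $[\mathcal E]\le c\eps\Lambda^P[1]$ and $[W^p]\le c\Lambda^P[1]$. Now $|Yh|\le c\,\mathcal E^{1/p}$ if $p\ge2$, while $|Yh|^2\le c\,\mathcal E(1+W^p)$ if $p<2$. By H\"older's inequality,
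\begin{equation}\label{L2}
\iint|Y\psi|\eta=\Lambda\big[|Yh|\big]\le c\,\eps^{1/P}\Lambda^{P+1}[1]=c\Lambda^{-1}[1].
\end{equation}

The sum $\sum_{i=0}^{K-1}h(yg^i,t)=v(yg^K,t)-v(y,t)$ is at most $Kk$. So one of its terms is at most $k$, and
\[
\psi(y,t)\le e^{\Lambda k}+\sum_{i<K}|\psi(yg^i,t)-\psi(y,t)| .
\]
Each $g^i$ is a finite product of horizontal exponentials, and right translations preserve the measure. Hence $[1]\le e^{\Lambda k}\iint\eta+c\iint|Y\psi|\eta$. By \eqref{L2}, for large $\Lambda$,
\[
\iint e^{\Lambda(h-k)}\eta\le2\iint\eta\le c\,\eps^{-N-1}.
\]
The right hand side is a power of $\Lambda$. Letting $\Lambda\to\infty$ proves \eqref{claim}.

\emph{Step 2.} Let $\G=\G_1\supset\G_2\supset\cdots$ be the lower central series. Suppose that $v$ is invariant under $\G_{j+1}$ for some $j\ge2$, which is trivial for large $j$. Every $g\in\G_j$ is central modulo $\G_{j+1}$ and has $\|g^K\|\le c(g)K^{1/2}$. Step 1, applied to $g$ and $g^{-1}$ with $K\to\infty$, shows that $v$ is invariant under $\G_j$.

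By induction $v$ depends only on $(\pi y,t)$, and it solves $v_t=\divo b(t,Dv)$ in $\R^m\times(-\infty,0)$. Step 1 now applies to every $g$ and gives $\Lambda_0:=\|Dv\|_\infty\le c_0$. If $\Lambda_0=0$, then $v$ is constant. Otherwise, after a rotation, $\sup D_1v=\Lambda_0$.

\emph{Step 3.} Let $\Psi(\sigma)=(\sigma-\Lambda_0/2)_+^2$. We show that $U=\Psi(D_1v)$ is a subsolution of an equation \eqref{unif}. Let $h$ and $G$ be difference quotients of $v$ and of $F=b(t,Dv)$ in the direction $y_i$. Then $h_t=\divo G$, and we test with $h\chi^2$.
\begin{itemize}
\item If $p\ge2$, then $|G|^2\le c\langle G,Dh\rangle$, and we get $DF\in L^2_{\rm loc}$.
\item If $p<2$, then $|Dh|^2\le c\langle G,Dh\rangle$. Write $G=D_i\bar F$, with $\bar F$ an average of $F$ along segments, and integrate by parts in the term containing $D\chi$. We get $D^2v\in L^2_{\rm loc}$.
\end{itemize}
For $i=1$ we pass to the limit in $\partial_t\Psi(h)\le\divo(\Psi'(h)G)$ and obtain
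\[
U_t\le\divo\mathcal A,\qquad\mathcal A=\Psi'(D_1v)D_1F .
\]
For $p\ge2$ this uses the weak convergence of $G$. For $p<2$ we first move $D_1$ off $\bar F$ and use the weak convergence of $D\Psi'(h)$. We then move it back, after modifying $b$ near $\xi=0$ to make it Lipschitz.

If $y_0$ lies in $\Sigma=\{D_1v(\cdot,t)>\Lambda_0/2\}$, then \eqref{asp} gives, for almost every $y$,
\[
\langle F(y)-F(y_0),Dv(y)-Dv(y_0)\rangle\approx|Dv(y)-Dv(y_0)|^2\approx|F(y)-F(y_0)|^2 .
\]
One of $F,Dv$ is a Sobolev map. It follows that $DU\in L^2_{\rm loc}$, and that both maps are differentiable in the $L^1$ sense almost everywhere in $\Sigma$. The differential of $Dv$ is symmetric, being a limit of curl free fields. Thus $DU=\Psi'(D_1v)D_1Dv$, and $\mathcal A$ satisfies the inequalities in \eqref{unif}.

\emph{Step 4.} Apply \eqref{weakH} to $\Psi(\Lambda_0)-U$, which is bounded and has infimum zero. Letting $R\to\infty$ and then $\eps\to0$, we get $\fint_{Q_R}|Dv-\Lambda_0e_1|\to0$. The functions $R^{-1}v(Ry,R^2t)$ are equicontinuous by Lemma \ref{poinc}(ii). By the equation, their weighted means become constant in time as $R\to\infty$. So, up to constants, they converge uniformly in $Q_1$ to $\Lambda_0y_1$. Lemma \ref{iter} then applies in $Q_R$ with $E\to0$, and shows that $v$ is affine in each $Q_\ro$.
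\end{proof}

\begin{lemma}\label{almost}
Given $M,\eps>0$ there is $K$ with the following property. Let $r\le K^{-2}$, let $w$ solve \eqref{hom} in $Q_{Kr}$, and assume $\osc_{Q_r(z)}w\le Mr$ whenever $Q_r(z)\subset Q_{Kr}$. Then $\sup_{Q_r}|w-\ell|\le\eps r$ for some affine $\ell$.
\end{lemma}

\begin{proof}
Take counterexamples with $K\to\infty$. By Lemmas \ref{compact} and \ref{liou}, after subtracting constants and rescaling, a subsequence converges boundedly and in $L^1_{\rm loc}$ to an affine function. By Lemma \ref{sup}(ii), with $E=1$, the convergence is uniform in $Q_1$. This is a contradiction.
\end{proof}

\begin{prop}\label{lip}
Let $w$ solve \eqref{hom} in $Q_r$ with $\osc_{Q_r}w\le Mr$. Then
\[
\osc_{Q_\ro}w\le c(M)\ro\qquad\text{for all }\ro\le r .
\]
Moreover, for each $\eps>0$ there is $\theta_0=\theta_0(M,\eps)>0$ such that, for every $\ro\le\theta_0r$, some affine $\ell$ satisfies $\sup_{Q_\ro}|w-\ell|\le\eps\ro$.
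\end{prop}

\begin{proof}
Rescale to $r=1$, with vertex $(x_0,0)$. For $z=(x,t)$ put
\[
\mathfrak d(z)=1-\max\{d(x,x_0),\sqrt{-t}\},\qquad\Gamma(z,\ro)=\ro^{-1}\osc_{B(x,\ro)}w(t).
\]
Fix $\ro_0>0$ and let
\[
S:=\sup\{\mathfrak d(z)^2\Gamma(z,\ro):\ro_0\le\ro\le\mathfrak d(z)\}<\infty .
\]
We claim that $S\le c(M)$. Suppose that $S$ is large, and pick $(z,\ro)$ such that $\lambda:=\Gamma(z,\ro)$ satisfies $\mathfrak d(z)^2\lambda\ge S/2$. Then $\lambda\ge S/2$ and $\ro\le M/\lambda$. Also $\Gamma(z',\ro')\le8\lambda$ for $z'\in Q_{\mathfrak d(z)/2}(z)$ and $\ro_0\le\ro'\le\mathfrak d(z)/2$.

Since $p>1$, the cylinder $Q_{\mathfrak d(z)/2}(z)$ contains $Q^\lambda_{R_1}(z)$, where $R_1=\sqrt S/(4\lambda)$. Let $\tilde w$ be $w$ normalized by $\lambda$, with vertex $z$. By Lemma \ref{poinc}(ii),
\begin{equation}\label{unifosc}
\osc_{Q_R(z')}\tilde w\le cR\qquad\text{whenever }R\ge\ro_0\text{ and }Q_R(z')\subset Q_{R_1}.
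\end{equation}
The quantity $O(R)=R^{-1}\osc_{Q_R}\tilde w$ satisfies $O(\ro)\ge1$ and $O(R)\le M/(\lambda R)$. For a small $\gamma>0$, let $R$ be the first of the radii $\ro,2\ro,4\ro,\dots$ with $O(2R)<\gamma$. Then
\[
\gamma\le O(R)\le2\gamma,\qquad R\le M/(\gamma\lambda).
\]
Thus $R\to0$ and $R/R_1\to0$ as $S\to\infty$. Given $E\ll\gamma$, for large $S$ we obtain from \eqref{unifosc} and Lemma \ref{almost} an affine $\ell$ with $\sup_{Q_R}|\tilde w-\ell|\le ER$. Necessarily $|\nabla\ell|\approx\gamma$. Lemma \ref{iter} now gives $O(\ro)\le c\gamma+c(\gamma)E$. This is less than one if we choose first $\gamma$ and then $E$, a contradiction.

So $S\le c(M)$ for every $\ro_0$. By Lemma \ref{poinc}(ii), $\osc_{Q_\ro(z)}w\le c(M)\ro$ for all $Q_\ro(z)\subset Q_{1/2}$. This gives the first assertion, and Lemma \ref{almost} gives the second.
\end{proof}

\subsection{Off-diagonal estimates}\label{offdiag}
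In this subsection $\ell$ is affine at $x_0$ with $1\le|\nabla\ell|\le A$, and $I=(t_1,t_2)$ has length at most $r^2$. Radii are below a threshold depending also on $A$.

\begin{lemma}[Gaussian decay]\label{gauss}
There are $\kappa_A\in(0,2^{-12}]$ and $\delta_A>0$, and for each $0<\kappa\le\kappa_A$ a number $\sigma_0=\sigma_0(A,\kappa)$, with the following property. Let $R=\sigma r$ with $\sigma\ge\sigma_0$, and let $w$ solve \eqref{hom} in $B_R\times I$ with $w(t_1)=\ell$. Set
\[
M:=\frac1R\sup_I\fint_{B_R}|w-\ell|\,dx+\omega(R),
\]
and if $p>2$ assume $M\le\delta_A\sigma^{2/(p-2)}$. Then
\begin{equation}\label{gdecay}
\sup_I\int_{B_{R/8}}|w-\ell|\,dx\le e^{-100\kappa\sigma^2}\sup_I\int_{B_R}|w-\ell|\,dx+e^{\kappa\sigma^2}\omega(r)r^{N+1}.
\end{equation}
If $p>2$, we also have $|w-\ell|\le c(A)r$ in $B_{R/8}\times I$.
\end{lemma}

\begin{proof}
Let $v=w-\ell$, extended by zero for $t<t_1$. Constants $c$ depend on $A$ but not on $\kappa$.

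\emph{Step 1: A sup bound.} Let $B(x,\ro)\subset B_R$ with $\ro\le R$, let $K\ge\ro\,\omega(R)$, and suppose that
\begin{equation}\label{length}
l:=(r/\ro)^2\max\{1,K/\ro\}^{p-2}\le1/4 .
\end{equation}
Then $v/K$ on $B(x,\ro)$ rescales to a function that satisfies \eqref{struct} in $Q_1$ and vanishes for $t<-l$. Indeed, if $K\le\ro$ we take $E=K/\ro$. If $K>\ro$ we normalize by $K/\ro$ and take $E=1$. In both cases the flux and $f$ are extended by zero. With $\ro=R$ and $K=MR$, Lemma \ref{sup}(i) gives
\begin{equation}\label{K0}
|v|\le K_0:=cMR\qquad\text{in }B_{R/2}\times I .
\end{equation}

\emph{Step 2: Finite speed, for $p>2$.} By Step 1 and Lemma \ref{sup}(ii) with $k=0$, there is $l_0(A)>0$ such that, when $l\le l_0$,
\[
|v|\le K\ \text{ in }B(x,\ro)\times I\quad\Longrightarrow\quad|v|\le K/2\ \text{ in }B(x,\ro/2)\times I .
\]
We use this with
\[
K_i=2^{-i}K_0,\qquad\ro_i=c\max\{r,(r^2K_i^{p-2})^{1/p}\},
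\]
where $c$ is chosen so that $l\le l_0$. As $\ro_i\le c\max\{r,K_i\}$ and $\omega(R)$ is small, the condition $K_i\ge\ro_i\omega(R)$ holds as long as $K_i\ge cr\omega(R)$. Each step halves the bound and reduces the radius of the ball by $\ro_i$. For small $\delta_A$,
\[
\sum_{i<j}\ro_i\le cjr+c\,\delta_A^{(p-2)/p}R\le R/4\qquad\text{if }j\le\sigma/c .
\]
Since $K_0\le cr\sigma^{p/(p-2)}$, we conclude that
\begin{equation}\label{small}
|v|\le c\,2^{-\sigma/c}K_0+cr\omega(R)\le cr\big(\sigma^{-1}+\omega(R)\big)\qquad\text{in }B_{R/4}\times I .
\end{equation}
This proves the last assertion. By concavity $\omega(R)\le\sigma\omega(r)$, so it also proves \eqref{gdecay} when $\omega(R)\ge1/\sigma$. For $p>2$ we may therefore assume $|v|\le cr/\sigma$ in $B_{R/4}\times I$.

\emph{Step 3: Exponential weights.} Set
\[
\gamma=\frac{1000\kappa\sigma}r,\qquad\psi=e^{-\gamma(d(x_0,\cdot)-R/8)_+},\qquad\eps=e^{-125\kappa\sigma^2},\qquad\eta=(\psi-\eps)_+ .
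\]
Then $\eta$ vanishes outside $B_{R/4}$ and $|X\eta|\le\gamma\psi$. For large $\sigma_0$ we have $\eta\ge1/2$ in $B_{R/8}$ and $1/\gamma\le r\le\omega(R)$. Moreover $\phi_1(\gamma|v|)\le c\gamma^2v^2$ in $B_{R/4}\times I$. This is automatic for $p\le2$, and for $p>2$ it holds because $\gamma|v|\le c$ by Step 2.

Test with $v\eta^P$ and use \eqref{b01}. By \eqref{young}, for any $\delta>0$,
\begin{align*}
|b_0||v|\eta^{P-1}|X\eta|&\le\delta\phi_1(|Xv|)\eta^P+c(\delta)\phi_1(\gamma|v|)\psi^P,\\
|b_1||Xv|&\le\delta\phi_1(|Xv|)+c(\delta)\omega(R)^2 .
\end{align*}
The remaining terms, which contain $b_1X\eta$ and $f$, are at most $c\gamma^2v^2\psi^P+c\,\omega(R)^2$. Since $\psi\le\eta+\eps$, \eqref{K0} gives
\[
\frac d{dt}\int v^2\eta^P\le c\gamma^2\int v^2\eta^P+cR^N\big(\gamma^2\eps^2K_0^2+\omega(R)^2\big).
\]
Choose $\kappa_A$ so small that $c\gamma^2r^2=10^6c\,\kappa^2\sigma^2\le\kappa\sigma^2$. Gronwall's lemma and H\"older's inequality yield
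\[
\sup_I\fint_{B_{R/8}}|v|\,dx\le c\,e^{\kappa\sigma^2/2}\big(\sigma e^{-125\kappa\sigma^2}MR+r\omega(R)\big).
\]
For $\sigma\ge\sigma_0(A,\kappa)$ this implies \eqref{gdecay}.
\end{proof}

We now allow an initial error and a measure. For $1\le\sigma\le\sigma_*$ define
\begin{align*}
\mathcal N(\sigma)&:=\frac1{r^{N+1}}\sup_I\int_{B_{\sigma r}}|u-\ell|\,dx,\\
\mathcal D(\sigma)&:=\frac1{r^{N+1}}\Big(\int_{B_{\sigma r}}|u(t_1)-\ell|\,dx+|\mu|(B_{\sigma r}\times I)\Big).
\end{align*}

\begin{lemma}[Propagation of the excess]\label{propag}
There is $\delta'_A>0$ with the following property. Let $0<\kappa\le\kappa_A$, $F\ge\omega(r)$, $c_0\ge0$, and
\[
\Xi(\sigma):=\min\{Fe^{\kappa\sigma^2},\ c_0\sigma^{N+1}+\delta_A'\sigma^\beta\}.
\]
If $\mathcal D\le\Xi$ on $[1,\sigma_*]$ and $\mathcal N(\sigma_*)\le\Xi(\sigma_*)$, then
\[
\mathcal N(\sigma)\le c(A,\kappa,c_0)\min\{Fe^{\sigma^2},\sigma^\beta\}\qquad\text{for }1\le\sigma\le\sigma_* .
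\]
\end{lemma}

\begin{proof}
Let $\bar\sigma\ge\max\{8,\sigma_0\}$ be large, depending on $A,\kappa,c_0$. If $\sigma_*<\bar\sigma$ the claim follows from the monotonicity of $\mathcal N$. Otherwise the inequalities
\begin{equation}\label{down}
\mathcal N(\sigma)\le4Fe^{64\kappa\sigma^2},\qquad\mathcal N(\sigma)\le3\delta_A'(8\sigma)^\beta
\end{equation}
hold at $\sigma_*$. We show that they pass from any $\sigma\ge\bar\sigma$ to $\sigma/8$.

Let $w$ be the comparison map on $B_{\sigma r}\times I$ \emph{with initial datum $\ell$}. By \eqref{contr}, $\sup_I\int|u-w|\,dx\le r^{N+1}\mathcal D(\sigma)$. If $p>2$, the number $M$ of Lemma \ref{gauss} therefore satisfies
\[
M\le c\sigma^{-N-1}\big(\mathcal N(\sigma)+\mathcal D(\sigma)\big)+1\le c\,\delta_A'\sigma^{2/(p-2)}+1\le\delta_A\sigma^{2/(p-2)},
\]
provided $\delta'_A$ is small and $\bar\sigma$ is large. That lemma now gives
\[
\mathcal N(\sigma/8)\le2\mathcal D(\sigma)+e^{-100\kappa\sigma^2}\mathcal N(\sigma)+e^{\kappa\sigma^2}\omega(r)\le4Fe^{\kappa\sigma^2}.
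\]
For $p>2$ it also gives $\mathcal N(\sigma/8)\le\mathcal D(\sigma)+c\sigma^N\le3\delta'_A\sigma^\beta$. This is \eqref{down} at $\sigma/8$.

Consequently, for each $\sigma\in[1,\sigma_*]$, \eqref{down} holds at some point of $[\sigma,\max\{8\sigma,\bar\sigma\}]$. Since $2^{12}\kappa\le1$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}
\subsection*{Step 1: Reduction to a discrete statement}
Take $\lambda=1$, vertex $(x_0,0)$ and $R_*\le R_0$. We call the radii $2^{-i}R_*$, $i\ge-1$, \emph{dyadic}. For dyadic $\ro$ let
\[
g(\ro):=\max\{e^{-\gamma R^2/\ro^2}\m_1(\ro,R):R\ge\ro\text{ dyadic}\}.
\]
We shall find $\gamma,\delta,R_0>0$ and $c_*\ge1$, depending only on the data, with the following property. If $u$ is an energy solution with bounded $\mu$, $s\le1$, and
\begin{equation}\label{hyp}
\fint_{Q_{2R_*}}|Xu|^{\bar p}\le1,\qquad\sum_\ro g(\ro)\le\delta,\qquad\m_1(\ro,R)\le\delta\Big(\frac R\ro\Big)^{2/(p-2)}
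\end{equation}
for dyadic $\ro\le R$, then
\begin{equation}\label{goal}
|\langle Xu\rangle_\ro|\le c_*\qquad\text{for every dyadic }\ro\le R_* .
\end{equation}
For a given $\ro$, the proof of \eqref{goal} will use \eqref{hyp} only at dyadic radii above a fixed multiple of $\ro$.

Let us deduce the theorem. Assume the left hand side of \eqref{impl}. Put $\lambda'=\lambda/c_*$ and $4R_*=r\min\{1,c_*^{(2-p)/2}\}$. Then $Q^{\lambda'}_{4R_*}\subset Q_r^\lambda$, and the two cylinders have comparable measure. Normalize by $\lambda'$. The intrinsic times of $\lambda$ and $\lambda'$ differ by a fixed factor, which has two consequences for the \emph{closure} of the box defining $\m_1(\ro,R)$.
\begin{itemize}
\item If $c$ is large, the kernel in \eqref{H} is at least $e^{-\gamma R^2/\ro^2}/(c'R|B_R|)$ there, with $c'$ independent of $c$.
\item It is covered by a bounded number of the boxes in \eqref{M}, with comparable parameters.
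\end{itemize}
Each time belongs to at most two closed dyadic slabs. Hence, for large $c$ and after lifting, \eqref{hyp} holds with strict inequalities even when closed boxes are used.

By Remark \ref{sola}, for large $h$ the approximations $u_h$ satisfy \eqref{hyp} at any prescribed finite set of radii. So \eqref{goal} passes to the limit. Letting $\ro\to0$ at the Lebesgue point and undoing the normalization, we get $|Xu(z_0)|\le c_*\lambda'=\lambda$. The last assertion of the theorem follows by translation and dilation.

\subsection*{Step 2: Choice of constants and basic setup}
We construct dyadic radii $r_j$, with $r_0=R_*$, and affine functions $\ell_j$ for $j\ge1$. We call $j$ \emph{degenerate} if $j=0$ or $|\nabla\ell_j|<1$. We set $r_{j+1}=\theta_1r_j$ if $j$ is degenerate, and $r_{j+1}=\theta_2r_j$ otherwise. Here $\theta_1\le\theta_2\le1/8$ are powers of $2$. The constants are chosen in the order
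\[
A,\qquad\theta_2,\qquad\eps,\qquad\theta_1,\qquad\delta\text{ and }R_0 .
\]
The number $A$ is fixed in Step 4 and depends only on the data. Each of the others is small in terms of the preceding ones. With the constants of Lemmas \ref{flat}, \ref{gauss} and \ref{propag}, we put
\[
\kappa=\min\{\kappa_1,\kappa_A\},\quad\delta_*=\min\{\delta'_1,\delta'_A\},\quad\eps_1=\eps_1(A,\theta_2),\quad\gamma=\kappa\theta_1^2/8 .
\]
Let $I_j=(-r_j^2,-r_{j+1}^2)$ and $\sigma_j=R_*/r_j$. For $1\le\sigma\le\sigma_j$ set
\[
\Delta_j(\sigma):=\frac1{r_j^{N+1}}\int_{B_{\sigma r_j}}|u(x,-r_j^2)-\ell_j(x)|\,dx .
\]
The \emph{Gaussian excess} and, for $p>2$, the \emph{tail} are
\[
E_j:=\sup_\sigma e^{-\kappa\sigma^2}\Delta_j(\sigma),\qquad T_j:=\sup_\sigma\sigma^{-\beta}\Delta_j(\sigma).
\]
For $p\le2$ we set $T_j=0$. The errors are measured by
\[
g_j:=\sum_{r_{j+1}<\ro\le r_j}g(\ro),\qquad h_j:=\sigma_j^{N+1}e^{-\kappa\sigma_j^2/2},\qquad G_j:=g_j+h_j+\omega(r_j).
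\]
We have $\sigma_j\ge2^{j-1}/\theta_1$ for $j\ge1$. So $\sum_{j\ge1}G_j$ can be made as small as we wish, relative to $\eps$, by the choice of $\theta_1,\delta,R_0$.

Summing over dyadic slabs and using the choice of $\gamma$, we find
\begin{equation}\label{mass}
\frac{|\mu|(B_{\sigma r_j}\times I_j)}{r_j^{N+1}}\le c\,\sigma^{N+1}\min\big\{g_je^{\kappa\sigma^2/2},\ \delta(\sigma/\theta_1)^{2/(p-2)}\big\}.
\end{equation}
In the same way, Lemma \ref{poinc}(i) gives a number $u_*$ such that
\begin{equation}\label{top}
\sup_{I_j}\int_{B_{R_*}}\frac{|u-u_*|}{r_j^{N+1}}\,dx\le c\,\sigma_j^{N+1}\Big(1+\delta\min\big\{e^{\kappa\sigma_j^2/2},(\sigma_j/\theta_1)^{2/(p-2)}\big\}\Big).
\end{equation}
In both inequalities $c$ depends only on the data.

Let $w_j$ be the comparison map on $B_{r_j}\times I_j$. By \eqref{contr} and \eqref{mass},
\begin{equation}\label{uw}
\sup_{I_j}\int_{B_{r_j}}|u-w_j|\,dx\le c\,g_jr_j^{N+1}.
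\end{equation}
Cylinders for $w_j$ have vertex $(x_0,-r_{j+1}^2)$, so that $Q_{r_j/2}\subset B_{r_j}\times I_j$. We shall prove for all $j\ge1$ that
\[
{\rm Ind}(j):\qquad|\nabla\ell_j|\le A,\qquad E_j\le3\eps,\qquad T_j\le\delta_*/2 .
\]

\subsection*{Step 3: Consequences of ${\rm Ind}(j)$}
Let $\mathcal N,\mathcal D$ correspond to $r_j,I_j,\ell_j$. Comparing both $u(t)$ and $u(-r_j^2)$ with $u_*$, we see that $\mathcal N(\sigma_j)$ is at most $\Delta_j(\sigma_j)$ plus twice the quantity in \eqref{top}. Set
\[
F_j:=E_j+c(\kappa)(g_j+h_j)+\omega(r_j)/\eps_1 .
\]
Our choices give $F_j\le4\eps$. By \eqref{mass} and \eqref{top},
\begin{equation}\label{input}
\mathcal D(\sigma)\le\min\{F_je^{\kappa\sigma^2},\delta_*\sigma^\beta\},\qquad\mathcal N(\sigma_j)\le\min\{F_je^{\kappa\sigma_j^2},\delta_*\sigma_j^\beta\}.
\end{equation}
For the second entries we used $T_j+c\,\theta_1^{2/(p-2)}+c\,\delta\theta_1^{-2/(p-2)}\le\delta_*$.

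\subsection*{Step 4: Degenerate indices}
Let $j\ge1$ be degenerate and assume ${\rm Ind}(j)$. Take an affine $\ell$ with $\ell(x_0)=\ell_j(x_0)$ and $|\nabla\ell|=1$. Replacing $\ell_j$ by $\ell$ adds at most $c_0\sigma^{N+1}$ to $\mathcal N$ and $\mathcal D$. By \eqref{input}, Lemma \ref{propag} applies \emph{with slope bound $1$ and exponent $\kappa_1\ge\kappa$}, and with $F$ depending only on the data. Therefore
\begin{equation}\label{deg}
\frac1{r_j^{N+1}}\sup_{I_j}\int_{B_{\sigma r_j}}|u-\ell|\,dx\le c\min\{e^{\sigma^2},\sigma^\beta\},\qquad1\le\sigma\le\sigma_j .
\end{equation}
For $j=0$ the same bound holds with $\ell=u_*$, by \eqref{top}. In this step $c$ depends only on the data.

By \eqref{uw}, \eqref{deg} and Lemma \ref{sup}(i), $|w_j-\ell|\le cr_j$ in $Q_{r_j/4}$. Proposition \ref{lip} gives $\osc_{Q_\ro}w_j\le c\ro$ for $\ro\le r_j/4$. Given $K\ge1$, for small $\theta_1$ it also provides an affine $\ell_{j+1}$ with
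\[
\sup_{Q_{Kr_{j+1}}}|w_j-\ell_{j+1}|\le r_{j+1}/K .
\]
It follows that $|\nabla\ell_{j+1}|\le c_1$, where $c_1$ depends only on the data. \emph{We define $A:=c_1+1$.} It also follows that $|w_j-\ell_{j+1}|\le c\ro$ in $Q_\ro$ for $r_{j+1}\le\ro\le r_j/4$, and that $|\ell_{j+1}-\ell|\le cR$ in $B_R$ for $R\ge r_j/4$. Using \eqref{uw} on small balls and \eqref{deg} on large ones, we get
\[
\Delta_{j+1}(\sigma)\le\begin{cases}
c\,\sigma^{N+1}(K^{-1}+{\bf 1}_{\{\sigma>K\}})+c\,\theta_1^{-N-1}\delta&\text{if }\theta_1\sigma\le1/4,\\[2pt]
c\,\theta_1^{-N-1}\min\{e^{\theta_1^2\sigma^2},(\theta_1\sigma)^\beta\}&\text{if }\theta_1\sigma>1/4 .
\end{cases}
\]
Recall that $\beta>N+1$. Choosing $K$ large, then $\theta_1$ small and finally $\delta$ small, we obtain
\begin{equation}\label{reset}
|\nabla\ell_{j+1}|\le A-1,\qquad E_{j+1}\le\eps,\qquad T_{j+1}\le\delta_*/2 .
\end{equation}

\subsection*{Step 5: Nondegenerate indices}
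Assume ${\rm Ind}(j)$ and $|\nabla\ell_j|\ge1$. Now $c$ may depend on $A$ and $\kappa$, but not on $\theta_1,\theta_2$. By \eqref{input} and Lemma \ref{propag},
\begin{equation}\label{nondeg}
\mathcal N(\sigma)\le c\min\{F_je^{\sigma^2},\sigma^\beta\}.
\end{equation}
By \eqref{uw} and Lemma \ref{sup}(i), with $E=F_j$, we have $|w_j-\ell_j|\le cF_jr_j$ in $Q_{r_j/4}$. For small $\eps$, Lemma \ref{flat} applies in this cylinder with $\theta=\theta_2$ and $E=cF_j$. We take $\ell_{j+1}=\ell'$. Using \eqref{uw} on small balls and \eqref{nondeg} on large ones, we get
\[
\Delta_{j+1}(\sigma)\le\begin{cases}
cF_j\sigma^{N+1}(\theta_2\sigma)^\alpha+c\,\theta_2^{-N-1}g_j&\text{if }\theta_2\sigma\le1/4,\\[2pt]
c\,\theta_2^{-N-1}\min\{F_je^{\theta_2^2\sigma^2},(\theta_2\sigma)^\beta\}&\text{if }\theta_2\sigma>1/4 .
\end{cases}
\]
For small $\theta_2$ we have $\theta_2^{-N-1}e^{(\theta_2^2-\kappa)\sigma^2}\le\theta_2^\alpha$ in the second range. Hence
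\[
E_{j+1}\le c\,\theta_2^\alpha F_j+c\,\theta_2^{-N-1}g_j,\qquad T_{j+1}\le cF_j+c\,\theta_2^{-N-1}g_j+c\,\theta_2^{2/(p-2)} .
\]
Fix $\theta_2$ with $c\,\theta_2^\alpha\le1/2$ and $c\,\theta_2^{2/(p-2)}\le\delta_*/4$. For small $\eps$ and $\delta$ we conclude that $T_{j+1}\le\delta_*/2$ and
\begin{equation}\label{decay}
E_{j+1}\le\tfrac12E_j+c_2G_j,\qquad|\nabla\ell_{j+1}-\nabla\ell_j|\le c_2(E_j+G_j),
\end{equation}
where $c_2=c_2(A,\theta_2)\ge1$.

\subsection*{Step 6: Induction and conclusion}
We require $4c_2\eps\le1$ and $2c_2\sum_{j\ge1}G_j\le\eps$. By \eqref{reset}, ${\rm Ind}(1)$ holds. Assume ${\rm Ind}(k)$ for $1\le k\le j$. If $j$ is degenerate, \eqref{reset} gives ${\rm Ind}(j+1)$. Otherwise let $i-1$ be the last degenerate index below $j$. Summing \eqref{decay} from $i$ to $j$ and using \eqref{reset} at $i-1$, we find
\[
\sum_{k=i}^{j+1}E_k\le2E_i+2c_2\sum_{k=i}^jG_k\le3\eps,\qquad|\nabla\ell_{j+1}|\le A-1+4c_2\eps\le A .
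\]
The tail was bounded in Step 5, so ${\rm Ind}(j+1)$ holds.

Thus \eqref{deg} or \eqref{nondeg} holds for every $j\ge0$. Given a dyadic $\ro\le R_*$, choose $j$ with $r_{j+1}<\ro\le r_j$. Then $(-\ro^2,-\ro^2/4)\subset I_j$, and \eqref{avg} gives $|\langle Xu\rangle_\ro|\le cA+c\,\theta_1^{-N-1}$. Only radii above $\theta_1\ro$ have been used. This proves \eqref{goal} and the theorem.\qed

\section{Proof of Theorems \ref{riesz} and \ref{cont}}
\subsection{Proof of Theorem \ref{riesz}}
For the first estimate let $\lambda$ be its right hand side, with $c$ replaced by a large number $C$. Then $\lambda\ge1$, so $Q_\ro^\lambda\subset Q_\ro$ for all $\ro$. Therefore
\[
{\bf I}^\mu_{1,\lambda}(z_0;r)\le\lambda/C,\qquad\fint_{Q_r^\lambda}(|Xu|+s)^{p-1}\le\lambda^{p-1}/C .
\]
Now apply Theorem \ref{main} at radius $r/2$, together with \eqref{HI}.

In the stationary case the average does not depend on $\lambda$, and
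\[
{\bf I}^{\mu\otimes dt}_{1,\lambda}(z_0;r)=\lambda^{2-p}\int_0^r\frac{|\mu|(B_\ro)}{|B_\ro|}\,d\ro .
\]
It suffices to take for $\lambda^{p-1}$ any number above the stated right hand side.\qed

\subsection{Proof of Theorem \ref{cont}}
By Theorem \ref{riesz}, $Xu$ is locally bounded. After localizing, lifting and normalizing, we may assume $|Xu|+s\le1/2$. First let $u$ be an energy solution with bounded $\mu$. For a vertex $z$ put
\[
E(\ro):=\min_\ell\frac1\ro\sup_t\fint_{B_\ro}|u-\ell|\,dx,\qquad G(\ro):=\frac{|\mu|(Q_{2\ro})}{\ro^{N+1}}+\omega(\ro),
\]
where $t$ ranges over the time interval of $Q_\ro(z)$. Let $\xi(\ro)$ be the slope of a minimizer. By hypothesis, $\sum_{i\ge0}G(2^{-i}\ro)\to0$ as $\ro\to0$, uniformly in $z$.

Apply Lemma \ref{poinc}(i), \eqref{contr}, Lemma \ref{sup}(i) and Proposition \ref{lip} to the comparison map in $Q_\ro$. For each $\eps>0$ they give a $\theta$ with $E(\theta\ro)\le\eps+c(\theta)G(\ro)$. Hence $E(\ro)\to0$ uniformly. By \eqref{avg}, also $\xi(\ro)-\langle Xu\rangle_\ro\to0$ uniformly, and so $|\xi(\ro)|\le1$ for small $\ro$.

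Fix $A\ge1$. By \eqref{contr} and Lemmas \ref{sup} and \ref{flat}, there is a power $\theta=\theta(A)$ of $1/2$ such that, for small $\ro$,
\[
|\xi(\ro)|\ge1/A\quad\Longrightarrow\quad E(\theta\ro)\le\tfrac12E(\ro)+c(A)G(\ro).
\]
In any case $|\xi(\theta\ro)-\xi(\ro)|\le c(A)E(\ro)$. Put $\xi_j=\xi(\theta^j\ro)$, with $\ro$ small. Summing as in Step 6, we see that the total variation of $\xi_j$ along any run of indices with $|\xi_j|\ge1/A$ is at most $1/A$. Every single increment is also at most $1/A$.

So either $|\xi_j-\xi_0|\le1/A$, or some $\xi_i$ with $i\le j$ has modulus below $1/A$. In the latter case $|\xi_0|,|\xi_j|\le3/A$. In both cases
\begin{equation}\label{cauchy}
|\langle Xu\rangle_{\theta^j\ro}-\langle Xu\rangle_\ro|\le8/A .
\end{equation}

For fixed $j$, this argument uses only averages of $|Xu|^{\bar p}$ and masses of $\mu$ on finitely many cylinders. Their closures lie in the doubled cylinders with a slightly later common vertex. The argument therefore applies to the approximations of a SOLA, and \eqref{cauchy} passes to the limit. Letting $j\to\infty$, we see that $Xu$ is almost everywhere within $8/A$ of the continuous function $z\mapsto\langle Xu\rangle_\ro$. As $A$ is arbitrary, $Xu$ is continuous.

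Finally, $|Q_\ro|\ge\ro^{N+2}/c$ gives ${\bf I}_1^\mu(z;r)\le\int_0^r\mu^{**}(\ro^{N+2}/c)\,d\ro$, where $\mu^{**}$ is the maximal rearrangement. This tends to zero with $r$ when $\mu\in L(N+2,1)$.\qed

\section{Proof of Corollary \ref{global} and Proposition \ref{opt}}
\subsection{Proof of Corollary \ref{global}}
For fixed $\lambda$, the average in \eqref{impl} tends to zero as $r\to\infty$. Hence
\begin{equation}\label{glob}
c\,{\bf H}^\mu_{\lambda,c}(z_0;\infty)+c\,{\bf M}_\lambda^\mu(z_0;\infty)<\lambda\quad\Longrightarrow\quad|Xu(z_0)|\le\lambda .
\end{equation}
For $p=2$ the potential does not depend on $\lambda$, which proves (i). In (ii), with $\tau=\lambda^{p-2}t_0$, we have
\begin{equation}\label{dirac}
{\bf H}\le c\,\tau^{-\frac{N+1}2}e^{-\|x_0\|^2/(c\tau)},\qquad{\bf M}\le c\min\Big\{\tau^{-\frac{N+1}2},\ \lambda\Big(\frac{t_0}{\|x_0\|^k}\Big)^{\frac1{p-2}}\Big\}.
\end{equation}
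Thus \eqref{glob} applies with $\lambda=Ct_0^{-(N+1)/k}$ for large $C$. If $\|x_0\|^k>Ct_0$, it applies for all small $\lambda$.\qed

\subsection{Proof of Proposition \ref{opt}}
(i) The Barenblatt solution, extended by zero to $t<0$, is a SOLA for the Dirac mass. Approximations are obtained by multiplying it by steep cut-offs in time. Let $x_0\ne0$ and $t_0>0$. With the modified weight, the computation in \eqref{dirac} gives ${\bf H}+{\bf M}=o(\lambda)$ as $\lambda\to0$. Then \eqref{glob} would force $Du=0$ almost everywhere, which is false.

(ii) Let $\rho=(|x|^4+t^2)^{1/4}$. Take a smooth nondecreasing function $\chi$ that equals $\eps>0$ on $(-\infty,0]$ and $2$ on $[1,\infty)$. The smooth function $u=x_1\chi(J^{-1}\log(1/\rho))$ satisfies
\[
Du=\chi e_1+O(1/J),\qquad|u_t|+|D^2u|\le c/(J\rho).
\]
For large $J$ it solves \eqref{model} with a datum that is supported in $\{e^{-J}\le\rho\le1\}$ and satisfies $|\mu|\le c(\eps)/(J\rho)$.

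Take $\lambda=r=1$ and $z_0=0$. The densities $\ro^{-n-1}|\mu|(Q_\ro)$ are at most $c(\eps)/J$, and they vanish for $\ro<e^{-J}/2$. So the modified potential and ${\bf M}$ both tend to zero as $J\to\infty$, while the averaged term tends to $\eps$. For small $\eps$ and large $J$ the hypothesis of \eqref{impl} holds, but $|Du(0)|=2$.\qed

\begin{thebibliography}{99}
\bibitem{ABB} A. Agrachev, D. Barilari, U. Boscain, \emph{A comprehensive introduction to sub-Riemannian geometry}, Cambridge Univ. Press, 2020.
\bibitem{Ar} D. G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. 73 (1967).
\bibitem{AL} M. Avellaneda, F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987).
\bibitem{CC} L. Caffarelli, X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc., 1995.
\bibitem{Ca} L. Capogna, \emph{Regularity for quasilinear equations and 1-quasiconformal maps in Carnot groups}, Math. Ann. 313 (1999).
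\bibitem{CCR} L. Capogna, G. Citti, G. Rea, \emph{A subelliptic analogue of Aronson--Serrin's Harnack inequality}, Math. Ann. 357 (2013).
\bibitem{CCZ} L. Capogna, G. Citti, X. Zhong, \emph{Lipschitz regularity for solutions of the parabolic $p$-Laplacian in the Heisenberg group}, arXiv:2106.05998.
\bibitem{CM} G. Citti, S. Mukherjee, \emph{Regularity of quasi-linear equations with H\"ormander vector fields of step two}, Adv. Math. 408 (2022).
\bibitem{Da} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. 109 (1987).
\bibitem{DB} E. DiBenedetto, \emph{Degenerate parabolic equations}, Springer, 1993.
\bibitem{DH} E. DiBenedetto, M. A. Herrero, \emph{On the Cauchy problem and initial traces for a degenerate parabolic equation}, Trans. Amer. Math. Soc. 314 (1989).
\bibitem{DZ} H. Dong, H. Zhu, \emph{Gradient estimates for singular parabolic $p$-Laplace type equations with measure data}, arXiv:2111.03050.
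\bibitem{DM} F. Duzaar, G. Mingione, \emph{Gradient estimates via non-linear potentials}, Amer. J. Math. 133 (2011).
\bibitem{GN1} N. Garofalo, D.-M. Nhieu, \emph{Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces}, Comm. Pure Appl. Math. 49 (1996).
\bibitem{GN2} N. Garofalo, D.-M. Nhieu, \emph{Lipschitz continuity, global smooth approximations and extension theorems for Sobolev functions in Carnot--Carath\'eodory spaces}, J. Anal. Math. 74 (1998).
\bibitem{Gi} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.
\bibitem{HM} L. H\"ormander, A. Melin, \emph{Free systems of vector fields}, Ark. Mat. 16 (1978).
\bibitem{Je} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. 53 (1986).
\bibitem{JS} D. Jerison, A. S\'anchez-Calle, \emph{Estimates for the heat kernel for a sum of squares of vector fields}, Indiana Univ. Math. J. 35 (1986).
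\bibitem{KMl} T. Kuusi, G. Mingione, \emph{Linear potentials in nonlinear potential theory}, Arch. Ration. Mech. Anal. 207 (2013).
\bibitem{KMp} T. Kuusi, G. Mingione, \emph{Gradient regularity for nonlinear parabolic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013).
\bibitem{KM} T. Kuusi, G. Mingione, \emph{Riesz potentials and nonlinear parabolic equations}, Arch. Ration. Mech. Anal. 212 (2014).
\bibitem{KNS} T. Kuusi, S. Nowak, Y. Sire, \emph{Gradient regularity and first-order potential estimates for a class of nonlocal equations}, arXiv:2212.01950.
\bibitem{Mi} G. Mingione, \emph{Gradient potential estimates}, J. Eur. Math. Soc. 13 (2011).
\bibitem{MZZ} G. Mingione, A. Zatorska-Goldstein, X. Zhong, \emph{Gradient regularity for elliptic equations in the Heisenberg group}, Adv. Math. 222 (2009).
\bibitem{MS} J. Moser, M. Struwe, \emph{On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus}, Bol. Soc. Brasil. Mat. 23 (1992).
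\bibitem{MuS} S. Mukherjee, Y. Sire, \emph{Regularity of inhomogeneous quasi-linear equations on the Heisenberg group}, Anal. Theory Appl. 37 (2021).
\bibitem{MZ} S. Mukherjee, X. Zhong, \emph{$C^{1,\alpha}$-regularity for variational problems in the Heisenberg group}, Anal. PDE 14 (2021).
\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, \emph{Balls and metrics defined by vector fields I}, Acta Math. 155 (1985).
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems I}, Duke Math. J. 139 (2007).
\bibitem{RS} L. P. Rothschild, E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976).
\bibitem{Sa} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).
\bibitem{Tr} N. S. Trudinger, \emph{Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math. 21 (1968).
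\bibitem{Zh} X. Zhong, \emph{Regularity for variational problems in the Heisenberg group}, preprint, 2009.
\end{thebibliography}
\end{document}
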